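# All Excited State Solutions for the $\phi_{2,1}$ perturbed $\mathcal M_{3,5}$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellem and Bazhanov obtained a functional relation for the transfer matrices of the minimal model $\mathcal M_{3,5}$ perturbed by $\phi_{2,1}$, and treated three of its solutions using numerically observed patterns of zeroes. We determine all solutions, in every volume, with no assumption on the zeroes. Every entire solution with the massive asymptotics is real, and the solutions correspond one-to-one to the sequences of signs $(\chi_k)_{k\in\mathbb Z}$ with finitely many sign changes. Each is fixed by an explicit system of quadratic equations, which is shown to be uniquely solvable. The resulting energies are real and form a discrete set.

## 1 Introduction

Excited state energies of an integrable quantum field theory on a circle are commonly found by converting functional relations into integral equations of thermodynamic Bethe Ansatz (TBA) type [2, 3, 4]. The conversion needs the pattern of zeroes of each eigenvalue as input. These patterns are usually taken from numerical data, as in the classifications for the tricritical Ising and Lee–Yang models [5, 6]. Existence and uniqueness theorems have been proved for zero-free solutions of a class of Y-systems [7].

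Here we study the massive $\phi_{2,1}$ perturbation of $\mathcal M_{3,5}$, a theory of kinks with non-diagonal scattering [8, 9]. TBA equations for its two lowest levels were conjectured in [10]. Ellem and Bazhanov [1] derived a functional relation from the dilute $A_2$ lattice model and proposed that it determines the whole spectrum. They obtained equations for the three lowest levels. For the third they needed two different systems, separated by a critical volume. A nonlinear integral equation is known for the ground state of general $a_2^{(2)}$ theories [11], and excited states were listed as an open problem in [12]. Reality of the spectrum is not automatic: Takács and Watts [13] found that it generally fails in $a_2^{(2)}$ theories.

We solve the relation of [1] completely. It is first reduced to one quadratic equation, and then to the vanishing of a $2\times2$ determinant at each rapidity of a free particle on the circle. This is a Hermitian multiparameter eigenvalue problem, and our matrix arguments follow the classical theory of such problems [14, 15]. Reductions to quadratic equations at special points are familiar for finite lattices [16, 17]. The new ingredient is an interpolation formula with positive weights, which makes the infinite problem definite.

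Section 2 states the result and Section 3 derives the quadratic equation. Section 4 solves it, and Section 5 recovers the transfer matrix eigenvalues. Section 6 treats the energies and lists what remains unproved. The positivity of the weights is checked in Appendix A.

## 2 The Functional Relation and the Main Result

Let $m$ be the kink mass and $R$ the circumference, and fix $r=mR>0$. The eigenvalues $\mathbb T(\theta)$ of [1] are entire, have period $4\pi i$, and satisfy
$$
\mathbb T(\theta+\tfrac{i\pi}{3})\,\mathbb T(\theta-\tfrac{i\pi}{3})=e^{\frac r4\cosh\theta}\,\mathbb T(\theta)+e^{-\frac r4\cosh\theta}\,\mathbb T(\theta+2\pi i).\tag{2.1}
$$
We write $f^{[j]}(\theta)=f(\theta+i\pi j/6)$ and $S(c)=\{|\operatorname{Im}\theta|\le c\}$. A function is called real if $\overline{f(\bar\theta)}=f(\theta)$. Limits in a strip refer to $\operatorname{Re}\theta\to\pm\infty$ and are uniform. Put
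$$
a=e^{-r\cosh\theta},\qquad A=a^{[1]},\qquad B=a^{[-1]},\qquad \Phi=a^{[3]}=A/B=e^{-ir\sinh\theta},
$$
so that $a^{[2]}a^{[-2]}=a$ and $a^{[6]}=1/a$. The substitution
$$
\mathbb T=Ft,\qquad \mathbb T^{[12]}=Fe^{-\frac r2\cosh\theta}s,\qquad F=\exp\Big(-\frac{\sqrt3\,r}{4\pi}\,\theta\sinh\theta\Big)\tag{2.2}
$$
turns (2.1) into
$$
t^{[2]}t^{[-2]}=t+as,\qquad s^{[2]}s^{[-2]}=s+t.\tag{2.3}
$$

We call a solution of (2.3) *admissible* if $t$ and $s$ are entire and
$$
t\to1,\qquad s\to s_\pm\neq0\qquad\text{in }S(\pi/3).\tag{2.4}
$$
Then $s_\pm^2=s_\pm+1$. Condition (2.4) is the precise form in which we take the asymptotics of [1]. It fixes the freedom to multiply $\mathbb T$ by $\exp(c_+e^{\theta}+c_-e^{-\theta})$. The Y-functions of [1] are $\mathbb Y_1=s/t$ and $\mathbb Y_0=t/(as)$. The energy, without the bulk term, is read off from
$$
t=1-2\sqrt3\,I_\pm e^{\mp\theta}+o(e^{\mp\theta})\quad(\theta\to\pm\infty),\qquad E=\tfrac m2(I_++I_-).\tag{2.5}
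$$

Define the *nodes* $\theta_k$ by
$$
r\sinh\theta_k=2\pi k,\qquad k\in\mathbb Z .
$$
At a node $\Phi=1$, and $A=B=A_k:=(-1)^ke^{-\frac{\sqrt3}{2}r\cosh\theta_k}$. To an admissible solution we attach
$$
v=s^{[3]}s^{[-3]}-1,\qquad \chi_k=\operatorname{sgn}\big(v(\theta_k)+A_k\big).\tag{2.6}
$$
If $v(\theta_k)+A_k=0$, we shall see that $t$ and $s$ have common zeroes at exactly one of the pairs $\theta_k\pm5\pi i/6$ and $\theta_k\pm i\pi/6$. We then set $\chi_k=+$ or $\chi_k=-$ respectively.

**Theorem.** *For every $r>0$ the following hold.*

1. *Every admissible solution is real.*
2. *The map $(t,s)\mapsto\chi$ is a bijection from the admissible solutions onto the sequences in $\{+,-\}^{\mathbb Z}$ with finitely many sign changes. The sign of $s_\pm$ is that of $\chi_k$ as $k\to\pm\infty$.*
3. *The solution with label $\chi$ has $v=\sum_ky_k\psi_k$, with the explicit functions $\psi_k$ of (4.10). Here $(y_k)$ is the unique bounded real solution of*
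$$
(1+y_k)\big(v(\theta_k)+A_k\big)=\big|1+v(\theta_k+\tfrac{i\pi}3)\big|^2,\qquad \chi_k\big(1+y_k+v(\theta_k)+A_k\big)\ge0,\qquad k\in\mathbb Z.\tag{2.7}
$$
4. *All energies are real, and only finitely many solutions have energy below any given bound.*

We use the standard kernels
$$
\phi(\theta)=\frac{\sqrt3}{\pi}\frac{\sinh2\theta}{\sinh3\theta},\qquad K(\theta)=\frac{3}{4\pi\cosh\frac32\theta},
$$
with integrals $1$ and $1/2$. If $g$ is bounded and analytic in a strip about the real axis, then $f=\phi*g$ solves $f^{[2]}+f^{[-2]}-f=g$, and $f=K*g$ solves $f^{[2]}+f^{[-2]}=g$. Any $f$ that is bounded and analytic in $S(\pi/3)$ equals $K*(f^{[2]}+f^{[-2]})$ on the real axis.

## 3 A Closed Quadratic Equation

The identities below reflect the $D_4$ cluster structure [18] of the $A_2\times A_2$ Y-system, of which the present system is a folding [10]. We derive them directly. They hold for any meromorphic solution of (2.3) with $t,s\not\equiv0$.

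Put $X=s/t$, $p=X^{[1]}$ and $q=X^{[-1]}$. Then (2.3) gives
$$
X^{[2]}X^{[-2]}=\frac{1+X}{1+aX},\qquad t^{[3]}=\frac{t^{[1]}}{t^{[-1]}}(1+Ap),\qquad s^{[3]}=\frac{s^{[1]}}{s^{[-1]}}\,\frac{1+p}{p}.\tag{3.1}
$$
Every formula has a mirror image, obtained by reversing all shifts and exchanging $p\leftrightarrow q$, $A\leftrightarrow B$. Evaluating (2.6), and then shifting twice with the help of $X^{[3]}=(1+p)/[q(1+Ap)]$, we find
$$
v=\frac{1+p+q}{pq},\qquad v^{[2]}=\frac{1+q+Apq}{p},\qquad v^{[4]}=q+Apq+\Phi p.\tag{3.2}
$$
Consequently
$$
v^{[4]}=\Phi\,v^{[-4]},\qquad u:=Bv^{[4]}=Av^{[-4]}=Ap+Bq+ABpq.\tag{3.3}
$$
Multiplying $v^{[2]}$ by its mirror image gives an equation for $v$ alone:
$$
\mathcal Q:=v^{[2]}v^{[-2]}-1-A-B-u-v=0.\tag{3.4}
$$
The function $X$ is recovered from
$$
p=\frac{1+v^{[-2]}}{v+B},\qquad q=\frac{1+v^{[2]}}{v+A}.\tag{3.5}
$$

Three further consequences of (3.1) and (3.2) are needed in Section 5. The first is
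$$
\mathbb M:=\begin{pmatrix}t^{[3]}\\ s^{[3]}\end{pmatrix}\begin{pmatrix}t^{[-3]}&s^{[-3]}\end{pmatrix}=\begin{pmatrix}1+u&v^{[2]}+A\\ v^{[-2]}+B&1+v\end{pmatrix}.\tag{3.6}
$$
Shifts of its entries give $t^{[12]}t^{[6]}=1+v^{[5]}/a^{[4]}$ and $t^{[6]}s=v^{[5]}+a^{[4]}$. They also give $s^{[12]}s^{[6]}=1+v^{[1]}/a^{[2]}$ and $s^{[6]}t=v^{[1]}+a^{[2]}$. Hence
$$
t^{[12]}=a^{[-2]}s,\qquad s^{[12]}=t/a^{[2]}.\tag{3.7}
$$
In particular, every entire solution of (2.3) yields a $4\pi i$-periodic solution $Ft$ of (2.1). Finally,
$$
t^{[-4]}\,s\,t^{[4]}=v^{[3]}v^{[-3]}-1,\tag{3.8}
$$
since both sides equal $X(1+aX)(1+a^{[2]}X^{[2]}+a^{[-2]}X^{[-2]})+aX(1+X)$.

Let $V$ be the space of entire functions $f$ with $f^{[4]}=\Phi f^{[-4]}$ and at most polynomial growth in $S(2\pi/3)$. It is closed under $f\mapsto\overline{f(\bar\theta)}$.

For an admissible solution, $v$ is entire and $p,q\to s_\pm$ in $S(\pi/6)$. Since $|\Phi|\le1$ for $-\pi/6\le\operatorname{Im}\theta\le0$, the formulae (3.2) and their mirror images show that $v$ is bounded in $S(2\pi/3)$. Thus $v\in V$. Moreover $v\to(1+2s_\pm)/s_\pm^2=s_\pm$ on the real axis.

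## 4 Solution of the Quadratic Equation

### 4.1 An interpolation formula

Let $G$ be the space of entire functions $g$ with $g^{[2]}=\Phi g^{[-2]}$ and at most polynomial growth in $S(\pi/3)$. We claim that for $g\in G$ and real $\theta$,
$$
g(\theta)=\sum_kW_k(\theta)\,\big[g^{[2]}(\theta_k)-g(\theta_k)\big],\tag{4.1}
$$
where, with $x=\theta-\theta_k$ and $A=A(\theta)$,
$$
W_k(\theta)=\frac{2\sqrt3}{r(1-A_k)\cosh\theta_k}\;\frac{(1-\operatorname{Re}A)\sinh2x-\sqrt3\,\operatorname{Im}A\,\cosh2x}{\sinh3x}.\tag{4.2}
$$

To prove this, put $H=Bg^{[2]}=Ag^{[-2]}$ and
$$
\Omega=\frac{H-g}{(1-A)(1-B)}.
$$
A shift by $2\pi i/3$ sends $(A,B,g,H)$ to $(1/B,\,A/B,\,g/B,\,H/B^2)$. It follows that $\Omega$ has period $2\pi i$. It also follows that $\Omega$, $\Omega^{[-4]}$ and $\Omega^{[4]}$ are the residues of
$$
\frac{H-g\mu}{(\mu-1)(\mu-A)(\mu-B)}
$$
at $\mu=1$, $A$ and $B$. Expanding at $\mu=\infty$ gives
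$$
\Omega+\Omega^{[-4]}+\Omega^{[4]}=0,\qquad \Omega+A\,\Omega^{[-4]}+B\,\Omega^{[4]}=-g.\tag{4.3}
$$

For $0\le\operatorname{Im}\theta\le\pi/3$ we have $|B|\le|A|\le1$, and we use the forms
$$
\Omega=\frac{Ag^{[-2]}-g}{(1-A)(1-B)},\qquad \Omega^{[-4]}=\frac{g^{[-2]}-g}{(A-1)(1-B/A)}.\tag{4.4}
$$
These and their mirror images show that the poles of $\Omega$ are at most simple. Modulo $2\pi i$, the residue is $i\lambda_k$ at $\theta_k+i\pi/3$ and $\theta_k-2\pi i/3$, and $-i\lambda_k$ at the two conjugate points, where
$$
\lambda_k=\frac{g^{[2]}(\theta_k)-g(\theta_k)}{r(1-A_k)\cosh\theta_k}.
$$

Consider the vertical lines $r\sinh(\operatorname{Re}\theta)=\pm(2n+1)\pi$ with $n$ large. At each point of these lines, either $\big|\log|\Phi|\big|\ge1$ or $\arg\Phi$ is close to $\pi$. So $1-A$, $1-B$ and $1-\Phi^{\pm1}$ stay away from zero there. By (4.3) and (4.4), $\Omega$ is polynomially bounded on these lines.

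Integrate $\frac12\Omega(\theta')\coth\frac12(\theta'-\theta)$ around a rectangle of height $2\pi$ between two such lines. The horizontal sides cancel. On the vertical sides the $\coth$ equals $\pm1$ up to an exponentially small error, and the constant contributes nothing by the first identity in (4.3). Letting $n\to\infty$,
$$
\Omega=\sum_ki\lambda_k\Big[\frac1{\sinh(x-\frac{i\pi}3)}-\frac1{\sinh(x+\frac{i\pi}3)}\Big]=-2\pi\sum_k\lambda_k\,\phi(\theta-\theta_k).
$$
Substitution into the second identity in (4.3) gives (4.1).

Appendix A proves that $W_k\ge0$. Clearly $W_k(\theta)\to0$ as $|\theta|\to\infty$. Applying (4.1) to $1+A+B\in G$ gives $\sum_kW_k(1-A_k)=1+2\operatorname{Re}A$, so that
$$
W_k\ge0,\qquad \sum_kW_k(\theta)\le\frac{3}{1-A_0}.\tag{4.5}
$$

### 4.2 Reality and uniqueness

For $v,\eta\in V$ define
$$
M_k(v)=\begin{pmatrix}1+v^{[4]}&1+v^{[2]}\\1+v^{[-2]}&v+A\end{pmatrix}_{\theta=\theta_k},\qquad N_k(\eta)=\begin{pmatrix}\eta^{[4]}&\eta^{[2]}\\ \eta^{[-2]}&\eta\end{pmatrix}_{\theta=\theta_k}.\tag{4.6}
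$$
Then $M_k(v+\eta)=M_k(v)+N_k(\eta)$. Both matrices are Hermitian when the functions are real.

For any $v\in V$, put $u=Bv^{[4]}=Av^{[-4]}$ and define $\mathcal Q$ as in (3.4). The function $u$ has polynomial growth in $S(\pi/3)$, as one sees from the first expression below the real axis and from the second above it. Also $u^{[\pm2]}=\Phi^{\pm1}v^{[\mp2]}$. Hence $\mathcal Q\in G$, and
$$
\mathcal Q^{[2]}=vv^{[4]}-1-\Phi-A-\Phi v^{[-2]}-v^{[2]}.
$$
At a node this gives $\mathcal Q^{[2]}-\mathcal Q=\det M_k(v)$. By (4.1), therefore,
$$
v\in V\text{ solves (3.4)}\iff\det M_k(v)=0\text{ for all }k.\tag{4.7}
$$

Next let $\eta\in V$ be real. Then $\eta^{[2]}\eta^{[-2]}\in G$, and (4.1) becomes
$$
|\eta^{[2]}(\theta)|^2=\sum_kW_k(\theta)\det N_k(\eta).\tag{4.8}
$$
Since the weights are non-negative, we obtain the main tool of the proof:

(P) *If $\eta\in V$ is real and $\det N_k(\eta)\le0$ for all $k$, then $\eta=0$.*

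Suppose $v\in V$ solves (3.4), and write $v=\xi+i\eta$ with $\xi,\eta\in V$ real. Let $z$ be a null vector of $M_k(\xi)+iN_k(\eta)$. Taking the imaginary part of $z^\dagger M_k(v)z=0$ gives $z^\dagger N_k(\eta)z=0$. So $N_k(\eta)$ is not definite and $\det N_k(\eta)\le0$. By (P), **every solution in $V$ is real**.

We say that a real $v\in V$ has *type* $\chi$ if every $\chi_kM_k(v)$ is singular and positive semidefinite. The difference of two singular positive semidefinite matrices is not definite, as one sees by testing it on their null vectors. By (P), **there is at most one solution of each type**.

For a solution, $v(\theta_k)+A_k=0$ forces $v^{[\pm2]}(\theta_k)=-1$ by (4.7), and then $v^{[4]}(\theta_k)=-1$ by (3.4). So either $M_k(v)=0$, or $M_k(v)$ is semidefinite with the sign of $v(\theta_k)+A_k\ne0$. In particular, the function $v$ of an admissible solution has the type given by (2.6).

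### 4.3 Existence

We first construct a basis of $V$ adapted to the nodes. On the real axis, $L=\log(1-A)-\log(1-B)$ is odd, imaginary and rapidly decreasing, and it is analytic in a strip. Put
$$
h(\theta)=\frac{3}{8\pi i}\int_{-\infty}^\infty\coth\tfrac34(\theta'-\theta)\,L(\theta')\,d\theta',\qquad
\Delta=\begin{cases}(1-B)e^h,&0<\operatorname{Im}\theta<\pi,\\(1-A)e^h,&-\pi<\operatorname{Im}\theta<0.\end{cases}\tag{4.9}
$$
The function $h$ is real, has period $4\pi i/3$, tends to zero at both ends, and jumps by $L$ across the real axis. Hence $\Delta$ has no jump, and
$$
\frac{\Delta^{[4]}}{\Delta^{[-4]}}=\frac{1-\Phi}{1-\Phi^{-1}}=-\Phi .
$$
So $\Delta$ extends to a real entire function. It is bounded in $S(2\pi/3)$, vanishes at $\theta_k\pm2\pi i/3$, and tends to $1$ in $S(c)$ for $c<2\pi/3$. The functions
$$
\psi_k(\theta)=\frac{3\,e^{-h(\theta_k+2\pi i/3)}}{4r\cosh\theta_k}\;\frac{\Delta(\theta)}{\cosh\frac34(\theta-\theta_k)}\tag{4.10}
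$$
are therefore real elements of $V$, and $\psi_k^{[4]}(\theta_l)=\delta_{kl}$.

In $S(2\pi/3)$ one has
$$
|\psi_k|\le C\min\Big(1,\ \frac1{\cosh\theta_k\,|\cosh\frac34(\theta-\theta_k)|}\Big).
$$
Since $\theta_{k+1}-\theta_k\sim2\pi/(r\cosh\theta_k)$, it follows that $\sum_k|\psi_k|=O(1+|\theta|)$. So for bounded $(y_k)$ the series $v=\sum y_k\psi_k$ belongs to $V$, and $v^{[4]}(\theta_k)=y_k$. For real $(y_k)$, (2.7) says exactly that $v$ has type $\chi$.

At large $|\operatorname{Re}\theta|$ the series is a Riemann sum, and $\frac3{8\pi}\int d\theta/\cosh\frac34\theta=\frac12$. Therefore
$$
y_k\to2s_\pm\ \ (k\to\pm\infty)\quad\Longrightarrow\quad v\to s_\pm\ \text{ in }S(c),\ c<2\pi/3.\tag{4.11}
$$

Now fix $\chi$ with finitely many sign changes. Let $s_\pm$ be the root of $s^2=s+1$ whose sign is that of $\chi_k$ as $k\to\pm\infty$. Put
$$
v_0=2s_+\sum_{k\ge0}\psi_k+2s_-\sum_{k<0}\psi_k .
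$$

*Finite systems.* Let $\eta$ range over the real span of the $\psi_k$ with $|k|\le n$. For $|k|\le n$, let $\Lambda_k(\eta)$ be the lower eigenvalue of $\chi_kM_k(v_0+\eta)$. For $|k|>n$ we have $\eta^{[4]}(\theta_k)=0$, and so $\det N_k(\eta)\le0$.

The continuous map $\Lambda:\mathbb R^{2n+1}\to\mathbb R^{2n+1}$ is injective. Indeed, if $\Lambda(\eta)=\Lambda(\eta')$, then for $|k|\le n$ the matrix $\chi_kN_k(\eta-\eta')$ is a difference of two singular positive semidefinite matrices, and (P) applies.

The map is also proper. It differs by a bounded amount from the positively homogeneous map given by the lower eigenvalues of $\chi_kN_k(\eta)$, and by (P) that map vanishes only at $\eta=0$. By invariance of domain, $\Lambda$ is onto. Let $\eta_n$ be its zero.

*Uniform bounds.* Write $\|\eta\|=\sup_{\mathbb R}|\eta^{[2]}|$. The maximum principle in $S(\pi/3)$, applied to $\eta$ and to $B\eta^{[4]}$, gives on the real axis
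$$
|\eta|\le\|\eta\|,\qquad|\eta^{[4]}|\le\|\eta\|/|B|.\tag{4.12}
$$
By (4.11), $\det M_k(v_0)\to(1+2s_\pm)s_\pm-(1+s_\pm)^2=0$. We can also choose $k_0$ so that $\chi_k(v_0(\theta_k)+A_k)\ge\frac12$ for $|k|>k_0$. For such $k$ put
$$
\epsilon_k=\frac{\det M_k(v_0)}{v_0(\theta_k)+A_k}\to0 .
$$
Then $\chi_k[M_k(v_0)-\operatorname{diag}(\epsilon_k,0)]$ is singular and positive semidefinite. For $k_0<|k|\le n$ it follows that $\det[N_k(\eta_n)+\operatorname{diag}(\epsilon_k,0)]\le0$, whence
$$
\det N_k(\eta_n)\le|\epsilon_k|\,\|\eta_n\|.
$$
For $|k|\le k_0\le n$, the equation $\det[M_k(v_0)+N_k(\eta_n)]=0$ and (4.12) give $\det N_k(\eta_n)\le C(1+\|\eta_n\|)$. Inserting these bounds into (4.8),
$$
|\eta_n^{[2]}(\theta)|^2\le(1+\|\eta_n\|)\sum_kW_k(\theta)\,\epsilon'_k,
$$
where $\epsilon'_k\ge0$ is independent of $n$ and tends to zero as $|k|\to\infty$. By (4.5), $\|\eta_n\|$ is bounded, and $\eta_n^{[2]}(\theta)\to0$ as $|\theta|\to\infty$, uniformly in $n$. The same then holds for $\eta_n=K*(\eta_n^{[2]}+\eta_n^{[-2]})$.

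*The limit.* Let $y_k^{(n)}$ be the coefficients of $v_n=v_0+\eta_n$. Each is bounded in $n$, by (4.12). For $|k|>n$ it equals $2s_\pm$. For large $|k|\le n$,
$$
y^{(n)}_k=\frac{|1+v_n^{[2]}(\theta_k)|^2}{v_n(\theta_k)+A_k}-1,
$$
which is close to $(1+s_\pm)^2/s_\pm-1=2s_\pm$, uniformly in $n$. So a subsequence of $y^{(n)}$ converges uniformly in $k$. Its limit solves (2.7) and satisfies the hypothesis of (4.11).

Thus **a solution of type $\chi$ exists**. By uniqueness, the whole sequence of finite approximations converges to it.

## 5 Reconstruction of the Eigenvalues

Let $v$ be the solution of type $\chi$. We now find all admissible pairs $(t,s)$ that produce it.

### 5.1 A meromorphic solution

Define $p$ and $q$ by (3.5). Direct expansion gives
$$
(1+v^{[-2]})(v^{[2]}+\Phi)-(1+v^{[4]})(v+B)=\mathcal Q-\mathcal Q^{[2]},
$$
$$
(v+A)(v+B)(pqv-1-p-q)=v\mathcal Q+B\mathcal Q^{[2]}.
$$
Both right-hand sides vanish. The first identity says $q^{[2]}=p$, so $X=p^{[-1]}=q^{[1]}$ is a real meromorphic function. The second gives the formula for $v$ in (3.2), and (3.5) then gives the formula for $v^{[2]}$. Comparing the latter with the shift of the former yields the equation for $X$ in (3.1). By (4.11), $X\to s_\pm$ in $S(\pi/2)$.

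Choose a horizontal line close to the real axis on which $J=1+aX$ has no zeroes or poles. Put $t=\exp(\phi*\log J)$, integrating along this line. The limits of $\log J$ at the two ends lie in $2\pi i\mathbb Z$, and $\int\phi=1$, so $t\to1$. The relation $t^{[2]}t^{[-2]}=tJ$ continues $t$ meromorphically to the plane, with $t\to1$ in $S(\pi/2)$. The pair $(t,\,s=Xt)$ solves (2.3) and satisfies (2.4).

Every other meromorphic pair with the same $X$ and the limits (2.4) is $(\gamma t,\gamma s)$, where $\gamma^{[2]}\gamma^{[-2]}=\gamma$ and $\gamma\to1$. Such a $\gamma$ is rational in $e^\theta$ and is determined by its divisor.

Call a set $\zeta+\frac{i\pi}3\mathbb Z$ an *orbit*. Along an orbit, the orders of $\gamma$ obey $n_{j+1}+n_{j-1}=n_j$. Any choice of such sequences on finitely many orbits occurs, because it is realised by a product of translates of $\sigma^{\pm1}$, where
$$
\sigma(\theta)=\frac{\cosh\theta-\frac{\sqrt3}2}{\cosh\theta+\frac{\sqrt3}2}.\tag{5.1}
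$$

### 5.2 Removal of the poles

Let $o(\theta)$ be the smaller of the orders of $t$ and $s$ at $\theta$. By (3.7) it has period $2\pi i$. We must choose $\gamma$ so that $o\ge0$ everywhere. The functions
$$
d=o^{[3]}+o^{[-3]},\qquad d'=o^{[-4]}+o+o^{[4]}
$$
do not depend on $\gamma$. Conversely, two $2\pi i$-periodic integer functions on an orbit with the same $d$ and $d'$ differ by a solution of $n_{j+1}+n_{j-1}=n_j$. So we need only count the non-negative ones with the given $d$ and $d'$. We use three facts.

(a) By (3.6), $d$ is the order of vanishing of the entire matrix $\mathbb M$, so $d\ge0$. Equation (3.4) can be written as
$$
(1-A)(1-B)=\mathbb M_{11}+\mathbb M_{22}+B\,\mathbb M_{12}+A\,\mathbb M_{21}-\mathbb M_{12}\mathbb M_{21}.
$$
The left side has only simple zeroes, located at $\theta_k\pm i\pi/3$ modulo $i\pi$. Hence $d\le1$ at these points and $d=0$ elsewhere. The entries of $\mathbb M(\theta_k+i\pi/3)$ are those of $M_k(v)$, so $d=1$ there exactly when $M_k(v)=0$.

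(b) We have $d'\ge0$, because all eight products $f_1^{[-4]}f_2f_3^{[4]}$ with $f_i\in\{t,s\}$ are entire. If two neighbouring factors are the same function, (2.3) reduces the product to shifted entries of $\mathbb M$. The two remaining products are entire by (3.8) and (3.7).

(c) Summing $o$ over a period gives $d'+d'^{[2]}=d^{[-1]}+d^{[1]}+d^{[3]}$. Also, $d$ and $d'$ are invariant under $\theta\mapsto\bar\theta$, because the conjugate pair has the same $X$.

Consider first an orbit other than those through the points $\theta_k+i\pi/6$ with $M_k(v)=0$. All values of $d$ in (c) vanish, so $d'=0$ by (b). There is exactly one choice, namely $o=0$.

Now let $M_k(v)=0$. The symmetry in (c) gives $d=1$ at $\theta_k\pm i\pi/3$, and $d'=1$ on the orbit. Write $o_j=o(\theta_k+i\pi j/6)$. The conditions are
$$
o_3+o_{-3}=0,\qquad o_1+o_{-5}=o_{-1}+o_5=1,\qquad o_1+o_5+o_{-3}=o_{-1}+o_{-5}+o_3=1.
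$$
They have exactly two non-negative solutions: $o_{\pm1}=1$, or $o_{\pm5}=1$, with all other values zero. These are the two cases described after (2.6).

Only finitely many orbits need correction. Indeed, for large $|\operatorname{Re}\theta|$ we have $M_k(v)\neq0$ and $o=0$ at two consecutive points, which forces $o=0$ on the whole orbit.

All the choices are symmetric under conjugation, so the resulting pairs $(t,s)$ are real.

If $l$ of the matrices $M_k(v)$ vanish, then $v$ comes from exactly $2^l$ admissible solutions. It also has exactly $2^l$ types, and the convention after (2.6) matches the two sets. Together with Section 4, this proves parts 1–3 of the Theorem.

## 6 Energies and Discussion

### 6.1 The TBA equations for an arbitrary state

Since $t$ and $s$ are real, on the real axis we have
$$
|t^{[2]}|^2=t+as,\qquad|s^{[2]}|^2=s+t,\qquad|t^{[3]}|^2=1+u .
$$
Let $\alpha_j$ and $\beta_j$ be the zeroes of $t$ and of $s$ in $|\operatorname{Im}\theta|<\pi/3$. They are finite in number and closed under conjugation. The Poisson–Jensen formula gives
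$$
X=\operatorname{sgn}(s_+)\,\frac{\prod_j\tanh\frac34(\theta-\beta_j)}{\prod_j\tanh\frac34(\theta-\alpha_j)}\;\exp\Big(K*\log\frac{1+X}{1+aX}\Big).\tag{6.1}
$$
By (2.3), $t+as=0$ at $\alpha_j\pm i\pi/3$, and $s+t=0$ at $\beta_j\pm i\pi/3$. These are the excited state TBA equations for a general state. Their zero patterns are now an output of (2.7), whose form is the same in all volumes.

The same formula in $S(\pi/2)$ gives
$$
t=\prod_j\tanh\tfrac12(\theta-\zeta_j)\,\exp\int_{-\infty}^\infty\frac{\log(1+u(\theta'))}{2\pi\cosh(\theta-\theta')}\,d\theta',
$$
where $\zeta_j$ are the zeroes of $t$ in $|\operatorname{Im}\theta|<\pi/2$. As $u=Bv^{[4]}$ decreases faster than any exponential, the expansion (2.5) exists, and
$$
E=\frac m{\sqrt3}\Big[\sum_j\cosh\zeta_j-\frac1{2\pi}\int_{-\infty}^\infty\cosh\theta\,\log(1+u)\,d\theta\Big].\tag{6.2}
$$
This is real. If $1+aX$ has no zeroes or poles in $S(\pi/6)$ and $t$ has no zeroes in $S(\pi/2)$, the identity $1+u=(1+Ap)(1+Bq)$ reduces (6.2) to the familiar $-\frac m{2\pi}\int\cosh\theta\log(1+1/\mathbb Y_0)\,d\theta$.

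### 6.2 Discreteness

Let $C$ be the supremum of $|t|$ and $|s|$ in $S(\pi/3)$. The maximum principle and (2.3) give $C^2\le2C$. In the same way (3.4) gives $|u|,|v|\le3$ in $S(\pi/3)$. By (3.6), $|t|,|s|\le2$ in $S(\pi/2)$.

Put $t_0=\exp(\phi*\log(1+2a))$ and $z=t/t_0$. On the real axis $t_0\ge1$, so
$$
|z^{[2]}|^2\le\frac{|z|+2a}{1+2a}.\tag{6.3}
$$
It follows that $|z|\le1$ in $S(\pi/3)$. Hence $I_\pm\ge I^0_\pm$, where $I^0_\pm$ are the coefficients (2.5) of $t_0$. An upper bound on $E$ therefore bounds both $I_+$ and $I_-$.

We next show that such a bound makes the convergence $t\to1$ uniform. By subharmonicity, $\nu=-\log|z|$ satisfies $\nu\ge K*\mu$, where $\mu=-\log|z^{[2]}|^2\ge0$. Fix $0<\delta<\frac12$, and suppose $\beta$ is the largest real point at which $z=1-\delta$.

The Schwarz lemma gives $|z'|\le\frac34$ on the real axis. By (6.3), $\mu\ge\delta/6$ on $[\beta-\delta/2,\beta]$, and $\mu\ge\nu-4a$ on $(\beta,\infty)$. If $\beta$ exceeds a constant depending only on $\delta$ and $r$, the term $4a$ can be absorbed. In the variable $x=\theta-\beta>0$ we obtain
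$$
\nu(x)\ge\int_0^\infty K(x-x')\,\nu(x')\,dx'+c\,e^{-3x/2},\qquad c=c(\delta)>0.
$$
On the other hand,
$$
e^{-x}-\int_0^\infty K(x-x')\,e^{-x'}dx'=\int_{-\infty}^0K(x-x')\,e^{-x'}dx'=O(e^{-3x/2}).
$$
Since $\int K<1$, comparison gives $\nu\ge c'e^{-x}$ with $c'=c'(\delta)>0$. That is, $2\sqrt3\,(I_+-I_+^0)\ge c'e^\beta$. So $\beta$ is bounded on any family of bounded energy, and on such a family $t\to1$ uniformly along the real axis. The left end is treated in the same way.

Suppose that such a family were infinite. It would contain solutions with $\chi_k\ne\chi_{k+1}$ and, say, $k\to+\infty$. Translate them by $\theta_k$ and pass to a convergent subsequence. In the limit $a=0$ and $t=1$, and the sign change gives $v(0)=0$.

The limit $s$ satisfies $s^{[2]}s^{[-2]}=1+s$. This recursion continues it to a meromorphic function of period $5\pi i/3$, with $s^{[5]}=(1+s^{[1]}+s^{[-1]})/(s^{[1]}s^{[-1]})=v$. The bounds on $s$ and $v$ together cover a full period, so $s$ is constant. Then $v=s\neq0$, a contradiction. This proves part 4.

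### 6.3 The ground state

Let $s_0=(1+\sqrt5)/2$. The map
$$
\varepsilon\mapsto K*\log\frac{1+e^\varepsilon}{1+ae^\varepsilon}
$$
is a contraction on the continuous functions with values in $[0,\log s_0]$ and limit $\log s_0$ at both ends. From its fixed point form $X=e^\varepsilon$, $t=\exp(\phi*\log(1+aX))$ and $s=Xt$. These functions have no zeroes in $S(\pi/3)$. By (2.3), $t$ and $s$ are analytic in $S(\pi)$, and by (3.7) they are entire. This is the ground state solution of [1, 10].

For this solution,
$$
|\log p|\le\log(1+s_0)\int|K^{[1]}|\le\frac{\log(1+s_0)}{\sqrt2}<\log2 ,
$$
so $\operatorname{Re}p>0$ and $|p|<2$. Since $A_k>-\frac14$, at every node $|p|^2(v+A)=1+2\operatorname{Re}p+A_k|p|^2>0$. Its label is therefore $\chi\equiv+$ in every volume.

### 6.4 Discussion

In the lattice model of [1] the two ends of the rapidity axis are identified, so one expects $s_+=s_-$ for states on the circle. These solutions are labelled by an overall sign and an arbitrary finite set of integers at which that sign is reversed. The solutions with $s_+\neq s_-$ presumably describe twisted sectors.

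The label refers to a fixed volume. When $M_k(v)=0$, the two associated solutions differ by the factor $\sigma(\theta-\theta_k)$, and their energies differ by $m\cosh\theta_k$. Two levels may exchange labels at such a value of $r$, and we do not claim that $\chi$ is constant along a level.

The Theorem concerns the relation (2.1) with the asymptotics (2.4). Their identification with the spectrum of the field theory is taken from [1] and is not proved here. Nor have we derived the conformal weights at $r\to0$, or the Bethe–Yang equations at $r\to\infty$, for a general label. The large-volume behaviour suggests that the first excited state of [1] has $\chi\equiv-$, and that the second has $\chi_k=-$ at $k=0$ only. We have not proved these two identifications.

## Appendix A

We prove that the weights (4.2) are non-negative. Put $b=\frac r2\cosh\theta$ and $y=\frac r2\sinh\theta$, so that $A=e^{-\sqrt3b-iy}$ and $|y|<b$. Since $1-\operatorname{Re}A\ge1-|A|$, it suffices to show that
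$$
\tanh2|x|\ge\rho:=\frac{\sqrt3\,|\sin y|}{e^{\sqrt3b}-1},\qquad x=\theta-\theta_k.\tag{A.1}
$$
We have $\rho\le|y|/b=\tanh|\theta|<1$, which settles the case $k=0$.

For $k\ne0$, put $\delta=|y-\pi k|$. Then $\delta\le b(e^{|x|}-1)$, and so $e^{4|x|}-1\ge4\delta/b$. Inequality (A.1) is equivalent to $e^{4|x|}-1\ge2\rho/(1-\rho)$. Using $|\sin y|\le b$,
$$
\frac{2\rho}{1-\rho}=\frac{2\sqrt3\,|\sin y|}{e^{\sqrt3b}-1-\sqrt3\,|\sin y|}\le\frac{4|\sin y|}{\sqrt3\,b^2}.
$$
It is therefore enough that $b\delta\ge|\sin y|$. For $b\ge1$ this follows from $\delta\ge|\sin y|$. For $b<1$ it follows from $\delta>\pi-1$ and $|\sin y|\le b$.
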